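\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ltd}{ltd}
\DeclareMathOperator{\lpw}{lpw}
\DeclareMathOperator{\rad}{rad}
\newcommand{\defin}[1]{\emph{#1}}
\let\le\leqslant
\let\ge\geqslant

\title{\MakeUppercase{Excluding a rooted path or a fan\\ with one short induction}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a graph with no $S$-rooted model of the $\ell$-vertex path has $S$-focused treedepth at most $\ell-1$.
This is optimal, and halves the bound $2\ell-2$ of Claus, Hodor, Joret, and Morin (2026).
It also implies their theorem that excluding an apex-linear forest $H$ as a minor bounds layered treedepth by $|V(H)|-2$, which previously required a separate induction.
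For layered pathwidth and an arbitrary apex-forest $H$, we prove the bound $|V(H)|-1$, one more than they state, and we point out a gap in their argument for $|V(H)|-2$.
\end{abstract}

\section{Introduction}

Several width parameters are governed by a single type of excluded minor.
A graph with no $\ell$-vertex path $P_\ell$ has treedepth at most $\ell-1$, as depth-first search shows~\cite{sparsity}, and a graph excluding an $\ell$-vertex forest as a minor has pathwidth at most $\ell-2$~\cite{BRST,Diestel,Seymour}.
Adding an apex vertex to the excluded graph leads to \emph{layered} parameters.\footnote{An \defin{apex-forest} is a graph that becomes a forest when some vertex is deleted. If that forest can be taken to be a disjoint union of paths, then the graph is an \defin{apex-linear forest}. A \defin{fan} consists of a path and one more vertex adjacent to the whole path.}
Dujmovi\'c, Eppstein, Joret, Morin, and Wood~\cite{DEJMW} show that excluding an apex-forest bounds the layered pathwidth $\lpw(\cdot)$.
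Hodor, La, Micek, and Rambaud~\cite{HLMR} show that excluding a fan bounds the layered treedepth $\ltd(\cdot)$.

The tool introduced in~\cite{HLMR} is the \emph{focused treedepth} $\td(G,S)$, also known as torso treedepth~\cite{torso}, which counts the rounds of vertex deletions needed to eliminate a given set $S$ of vertices.
It is shown there that $\td(G,S)\le\binom{\ell}{2}$ whenever $G$ has no model of $P_\ell$ with a vertex of $S$ in each branch set.
Claus, Hodor, Joret, and Morin~\cite[Theorem~3]{CHJM} lower this to $2\ell-2$, the best bound we are aware of.
We prove a stronger statement by a much shorter argument.

\begin{thm}\label{thm:main}
Let $\ell\ge1$ be an integer, let $G$ be a graph, and let $S\subseteq V(G)$.
If $G$ has no $S$-rooted model of $P_\ell$, then $\td(G,S)\le\ell-1$.
\end{thm}

The complete graph $G=K_{\ell-1}$ with $S=V(G)$ shows that the bound cannot be improved.

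The induction in~\cite{CHJM} builds the rooted model.
It maintains a path in a depth-first search tree and a family of disjoint paths from it to $S$, and these have to be trimmed and merged at each step.
Every member of the family costs two deletions, namely its first vertex and a vertex of a Menger separator.
Our induction maintains only a separator, which is chosen after the path has stopped growing and is then passed back up the search.
Disjoint paths appear just once, outside the induction, and the factor $2$ disappears.
We keep one idea from~\cite{CHJM}: where the search branches, delete the smallest of the available separators.

\subsection{Consequences}

Because of the factor $2$, the authors of~\cite{CHJM} run a second induction, on a weaker type of structure, to obtain their optimal bound on layered treedepth~\cite[Theorem~2]{CHJM}.
That bound now follows from Theorem~\ref{thm:main}, together with its consequence for graphs of small radius.

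\begin{thm}\label{thm:ltd}
If $H$ is an apex-linear forest with $|V(H)|\ge3$ and $G$ is $H$-minor-free, then $\ltd(G)\le|V(H)|-2$.
\end{thm}

\begin{cor}\label{cor:radius}
If, in addition, $G$ is connected, then $\td(G)\le(|V(H)|-2)\cdot\rad(G)+1$.
\end{cor}

The remaining result of that paper~\cite[Theorem~1]{CHJM} states that $\lpw(G)\le|V(H)|-2$ for every apex-forest $H$ with $|V(H)|\ge 3$ and every $H$-minor-free graph $G$.
We do not recover this statement in full.
It follows from Theorem~\ref{thm:ltd} when $H$ is an apex-linear forest, but in general we fall short by one.

\begin{thm}\label{thm:lpw}
If $H$ is an apex-forest with $|V(H)|\ge2$ and $G$ is $H$-minor-free, then $\lpw(G)\le|V(H)|-1$.
\end{thm}

The step of~\cite{CHJM} that is meant to save the last unit has a gap, which we describe in Section~\ref{sec:gap}.

Section~\ref{sec:definitions} fixes the terminology.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:focused}, Theorem~\ref{thm:ltd} and Corollary~\ref{cor:radius} in Section~\ref{sec:fan}, and Theorem~\ref{thm:lpw} in Section~\ref{sec:forest}.
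The only theorem we use without proof is Menger's.

\section{Definitions}\label{sec:definitions}

Graphs are finite and simple.
For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$.
We identify a component of a graph with its vertex set when convenient.
A path has a first and a last vertex, except for the empty path, which we allow.
An \defin{$A$--$B$ path} meets $A$ exactly in its first vertex and $B$ exactly in its last vertex.
A set $Y$ \defin{separates} $A$ from $B$ if every $A$--$B$ path meets $Y$, or equivalently, if no component of $G-Y$ meets both $A$ and $B$.
Note that $Y$ may intersect $A$ and $B$.
Menger's theorem says that the minimum size of such a set equals the maximum number of pairwise vertex-disjoint $A$--$B$ paths.

A \defin{model} of $H$ in $G$ assigns disjoint connected \defin{branch sets} in $G$ to the vertices of $H$, so that adjacent vertices receive adjacent branch sets.
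It is \defin{$S$-rooted} if every branch set meets $S$.
If $G$ has no model of $H$, then $G$ is \defin{$H$-minor-free}.

\subsection{Layered treedepth and pathwidth}

An \defin{elimination forest} of $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$ is an ancestor of the other.
Its \defin{bags} are the vertex sets of its paths that start at a root.
The \defin{treedepth} $\td(G)$ is the least $k$ for which some elimination forest has all bags of size at most $k$.
A \defin{path decomposition} of $G$ is a sequence of subsets of $V(G)$, again called \defin{bags}, such that each vertex lies in a non-empty interval of bags and each edge has both ends in some bag.
By a \defin{decomposition} we mean an object of either of these two types.

A \defin{layering} of $G$ partitions $V(G)$ into possibly empty sets $L_0,L_1,\dots$ so that each edge lies within one layer or joins consecutive layers.
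The \defin{width} of a decomposition and a layering is the largest number of vertices shared by a bag and a layer.
Minimizing the width gives the \defin{layered treedepth} $\ltd(G)$ for elimination forests, and the \defin{layered pathwidth} $\lpw(G)$ for path decompositions.
Listing the root-to-leaf bags of an elimination forest in depth-first order shows that $\lpw(G)\le\ltd(G)$.

\subsection{Focused decompositions}

A \defin{decomposition of $(G,S)$} is a decomposition of $G[W]$, for some set $W$ with $S\subseteq W\subseteq V(G)$, such that the neighbourhood of each component of $G-W$ is empty or contained in a bag.
The \defin{focused treedepth} is given by the following recursion, in which elements of $S$ outside $G$ are ignored:
\[
\td(G,S):=
\begin{cases}
0 & \text{if $S\cap V(G)=\emptyset$,}\\
1+\min_{v\in V(G)}\td(G-v,S) & \text{if $S\cap V(G)\ne\emptyset$ and $G$ is connected,}\\
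\max\{\td(D,S): D\text{ a component of }G\} & \text{otherwise.}
\end{cases}
\]
We need three standard properties.
\begin{enumerate}[label=(F\arabic*),itemsep=0pt]
\item\label{f:delete} $\td(G,S)\le|Z|+\td(G-Z,S)$ for every $Z\subseteq V(G)$.
\item\label{f:monotone} $\td(G',S')\le\td(G,S)$ if $G'$ is an induced subgraph of $G$ and $S'\cap V(G')\subseteq S$.
\item\label{f:forest} $(G,S)$ has an elimination forest whose bags have size at most $\td(G,S)$.
\end{enumerate}
For~\ref{f:delete}, delete the vertices of $Z$ one by one.
The other two follow by induction on $|V(G)|$, where we may assume that $G$ is connected and meets $S$.
Let $v$ attain the minimum in the recursion.
Then $\td(G',S')\le1+\td(G'-v,S')\le1+\td(G-v,S)$, which gives~\ref{f:monotone}.
Placing $v$ above the roots of a forest for $G-v$ gives~\ref{f:forest}.

\section{Focused treedepth}\label{sec:focused}

In the next lemma, think of $P$ as the current path of a depth-first search, and of $C$ as the part of the graph that the search is about to explore.

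\begin{lem}\label{lem:main}
Let $G$ be a graph, let $S\subseteq V(G)$, and let $k\ge0$ be such that the vertex set of every path in $G$ can be separated from $S$ by at most $k$ vertices.
Let $P$ be a path in $G$.
Let $C$ be either empty or a component of $G-V(P)$ containing a vertex $v$ such that $Pv$ is a path.
Then some set $Y\subseteq V(G)\setminus C$ separates $V(P)$ from $S\setminus C$ and satisfies
\[
|Y|+\td(G-Y,S\cap C)\le k.
\]
\end{lem}

We first deduce Theorem~\ref{thm:main}.
Suppose that $G$ has a path $P$ and $\ell$ disjoint $V(P)$--$S$ paths.
Cut $P$ into $\ell$ subpaths, each containing the first vertex of one of these paths, and add that path to it.
The result is an $S$-rooted model of $P_\ell$.
So if there is no such model, then Menger's theorem shows that the hypothesis of Lemma~\ref{lem:main} holds with $k=\ell-1$.
Apply the lemma to the empty path and any component $C$ of $G$.
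Since $Y$ avoids $C$, we get $\td(G[C],S)\le\td(G-Y,S\cap C)\le\ell-1$, and the theorem follows.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We use induction on $|C|$.
If $C=\emptyset$, then the hypothesis provides $Y$.
Otherwise, let $C_1,\dots,C_m$ be the components of $G[C]-v$, where we take $m=1$ and $C_1=\emptyset$ if $C=\{v\}$.
Each non-empty $C_i$ is a component of $G-V(Pv)$ and contains a neighbour of $v$.
By induction, for each $i$ there is a set $Y_i\subseteq V(G)\setminus C_i$ that separates $V(Pv)$ from $S\setminus C_i$ and satisfies $|Y_i|+\td(G-Y_i,S\cap C_i)\le k$.
Choose the numbering so that $Y_1$ is smallest.
We claim that
\begin{equation}\label{eq:key}
\td(G-Y_1,S\cap C)\le k-|Y_1|.
\end{equation}

Let $D$ be a component of $G-Y_1$.
There is an index $i$ such that $D$ avoids $Y_i$ and $D\cap S\cap C\subseteq C_i$.
Indeed, if $D$ meets $Pv$, then $D$ avoids $S\setminus C_1$, so $i=1$ works.
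If $D$ avoids $C$, then $i=1$ works too.
Otherwise $D$ avoids $Pv$ and meets $C$, so $D$ lies inside some $C_i$, which is disjoint from $Y_i$.
By~\ref{f:monotone},
\[
\td(G[D],S\cap C)\le\td(G-Y_i,S\cap C_i)\le k-|Y_i|\le k-|Y_1|,
\]
which proves~\eqref{eq:key}.

Let $Y:=Y_1\setminus C$.
By~\ref{f:delete} and~\eqref{eq:key},
\[
|Y|+\td(G-Y,S\cap C)\le|Y|+|Y_1\cap C|+\td(G-Y_1,S\cap C)\le k.
\]
Finally, let $Q$ be a $V(P)$--$(S\setminus C)$ path.
After its first vertex, $Q$ stays in one component of $G-V(P)$, and it ends outside $C$.
Hence $Q$ avoids $C$.
As $Q$ joins $V(Pv)$ to $S\setminus C_1$, it meets $Y_1$, and therefore it meets $Y$.
\end{proof}

\section{Excluding a fan}\label{sec:fan}

The passage from focused to layered decompositions is due to Hodor, La, Micek, and Rambaud~\cite[Lemmas~15 and~17]{HLMR}.
We include a proof that treats both types of decomposition together.

\begin{lem}\label{lem:layers}
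Fix one of the two types of decomposition.
Let $G$ be a connected graph and let $k\ge1$.
Suppose that for every non-empty connected set $U\subseteq V(G)$, the pair $(G-U,N(U))$ has a decomposition with bags of size at most $k$.
Then for every $u\in V(G)$, the graph $G$ has a decomposition and a layering of width at most $k$ with $L_0=\{u\}$.
\end{lem}

\begin{proof}
We show that for every such $U$, the graph $G-U$ has a decomposition and a layering of width at most $k$ whose first layer contains $N(U)$.
The lemma follows by taking $U=\{u\}$, making $\{u\}$ a new first layer, and adding $u$ to every bag.

We use induction on $|V(G)\setminus U|$, the case $U=V(G)$ being trivial.
Take a decomposition $\mathcal D$ of $(G-U,N(U))$ with bags of size at most $k$ whose vertex set $W$ is minimal.
Let $C$ be a component of $G-U-W$.
Since $N(U)\subseteq W$, we have $N(C)\subseteq W$, so some bag $X_C$ of $\mathcal D$ contains $N(C)$.

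We claim that $G-C$ is connected.
If not, let $C^+$ be the union of $C$ and all components of $G-C$ other than the one containing $U\cup N(U)$.
Then $C^+$ is connected, it meets $N(C)\subseteq W$, and $N(C^+)\subseteq X_C\setminus C^+$.
Every other component of $G-U-W$ either lies in $C^+$ or has no neighbour in it.
So removing $C^+$ from all bags of $\mathcal D$ leaves a decomposition of $(G-U,N(U))$, contrary to the minimality of $W$.

Induction therefore applies to $V(G)\setminus C$, which is larger than $U$ because $W\ne\emptyset$.
It gives a decomposition $\mathcal D_C$ and a layering of $G[C]$ of width at most $k$, whose first layer contains all vertices of $C$ with a neighbour in $W$.
Take $W$ as the first layer of $G-U$, and shift the layering of every $C$ by one.
For elimination forests, make the roots of $\mathcal D_C$ children of the deepest vertex of $X_C$.
For path decompositions, add $X_C$ to each bag of $\mathcal D_C$ and insert this sequence right after $X_C$, one component at a time.
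Each resulting bag is contained in the union of a bag of $\mathcal D$ and a bag of at most one $\mathcal D_C$, so the width is at most $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ltd} and Corollary~\ref{cor:radius}]
We may assume that $G$ is connected.
Let $k:=|V(H)|-2$, and let $U\subseteq V(G)$ be non-empty and connected.
An $N(U)$-rooted model of $P_{k+1}$ in $G-U$ would form, together with $U$, a model of the fan on $k+2$ vertices.
This fan contains $H$, so there is no such model, and $\td(G-U,N(U))\le k$ by Theorem~\ref{thm:main}.
By~\ref{f:forest} and Lemma~\ref{lem:layers}, $G$ has an elimination forest and a layering of width at most $k$ with $L_0=\{u\}$, for any chosen vertex $u$.
This proves the theorem.

If every vertex is within distance $\rad(G)$ of $u$, then $L_i=\emptyset$ for $i>\rad(G)$.
Every bag then has at most $1+k\cdot\rad(G)$ vertices, which proves the corollary.
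\end{proof}

\section{Excluding an apex-forest}\label{sec:forest}

The method of this section is not new.
It is Seymour's version~\cite{Seymour} of Diestel's argument~\cite{Diestel}, carried over to focused decompositions as in~\cite{HLMR,CHJM}.
We write it out to record what it yields without the step discussed in Section~\ref{sec:gap}.

\begin{lem}\label{lem:forest}
Let $F$ be a forest on $n\ge1$ vertices, and suppose that $(G,S)$ has no path decomposition with bags of size at most $n$.
Then there is a set $A\subseteq V(G)$ such that every component of $G-A$ meets $S$, and $G[A]$ has a model of $F$ in which every branch set has a neighbour outside $A$.
\end{lem}

To deduce Theorem~\ref{thm:lpw}, assume that $G$ is connected, let $F=H-h$ be a forest, and let $n:=|V(H)|-1$.
Let $U\subseteq V(G)$ be non-empty and connected.
If Lemma~\ref{lem:forest} applied to $(G-U,N(U))$, then $V(G)\setminus A$ would be connected and adjacent to every branch set of the model of $F$, giving a model of $H$.
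So $(G-U,N(U))$ has a path decomposition with bags of size at most $n$, and Lemma~\ref{lem:layers} gives $\lpw(G)\le n$.

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
A \defin{separation} is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$.
Its \defin{order} is $|A\cap B|$, and $(A,B)\le(A',B')$ means that $A\subseteq A'$ and $B\supseteq B'$.
Call $(A,B)$ \defin{good} if $G[A]$ has a path decomposition whose last bag contains $A\cap B$, and a set of \defin{marked} vertices containing $A\cap(B\cup S)$, such that each bag has at most $n$ marked vertices and each unmarked vertex is in only one bag.
A good separation $(A,B)$ is \defin{maximal} if no other good separation $(A',B')\ge(A,B)$ has the same or smaller order.

Let $(A,B)$ be maximal.
Then $A\ne V(G)$, since otherwise the marked parts of the bags would form a path decomposition of $(G,S)$.
Every $z\in A\cap B$ has a neighbour outside $A$, since otherwise $(A,B\setminus\{z\})$ would be good.
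Every component $C$ of $G-A$ meets $S$, since otherwise adding $C$ to the last bag, unmarked, would show that $(A\cup C,B\setminus C)$ is good.
It thus suffices to prove the following for every forest $T$ on $t\le n$ vertices:
\begin{quote}
There is a maximal good separation $(A,B)$ of order $t$ such that $G[A]$ has an $(A\cap B)$-rooted model of $T$.
\end{quote}

We use induction on $t$.
For $t=0$, note that $(\emptyset,V(G))$ is good, and take a maximal good separation of order $0$.
For $t\ge1$, let $x$ have degree at most $1$ in $T$, and let $(A,B)$ be given by induction for $T-x$.
Choose $v\notin A$ adjacent to the branch set of the neighbour of $x$, or arbitrarily if $x$ is isolated.
Put $X:=(A\cap B)\cup\{v\}$.
Then $G[A\cup\{v\}]$ has an $X$-rooted model of $T$.
Marking $v$ and appending the bag $X$ shows that $(A\cup\{v\},B)$ is good, so there is a maximal good separation $(A',B')\ge(A\cup\{v\},B)$ of order at most $t$.

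Menger's theorem in $G[B\cap A']$ gives a separation $(I,J)$ with $(A\cup\{v\},B)\le(I,J)\le(A',B')$ and $|I\cap J|$ disjoint $X$--$(A'\cap B')$ paths in $G[B\cap A']$, each meeting $I\cap J$ once.
We claim that $(I,J)$ is good.
For $z\in I\cap J$, let $R_z$ be the final segment of the path through $z$, starting at $z$.
It meets $I$ only in $z$, and it ends at a marked vertex in the last bag of the decomposition witnessing that $(A',B')$ is good.
In that decomposition, contract each $R_z$ to $z$, mark $z$, and delete all remaining vertices outside $I$.
This gives a path decomposition of $G[I]$ whose last bag contains $I\cap J$.
A bag that met $R_z$ contained a marked vertex of $R_z$, because the only bag containing an unmarked vertex also contains all its neighbours in $G[A']$.
So the number of marked vertices does not increase in any bag, and $(I,J)$ is good.

Since $v\in I\setminus A$, the maximality of $(A,B)$ forces $|I\cap J|\ge t$.
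Hence the paths link all of $X$ to $A'\cap B'$, and $(A',B')$ has order $t$.
Extending the branch sets along these paths completes the induction.
\end{proof}

\subsection{The last unit}\label{sec:gap}

We use the notation of the main technical lemma in~\cite[Section~6]{CHJM}.
The last paragraph of its proof infers that a separation $(P,Q)$ is $(w,S)$-good from the goodness of a larger separation $(A_1,B_1)$.
However, $(A_1,B_1)$ is only known to be $(w+1,S)$-good, so the inference only shows that $(P,Q)$ is $(w+1,S)$-good.
This does not give the intended contradiction.

The conclusion of that paragraph can indeed fail.
Let $G$ be a triangle $abc$ with a pendant edge $cd$, and let $S=V(G)$, $w=2$, $F=P_3$, and $v=a$.
One may take $A_0$ to be the edge $ab$.
The proof then arrives at $V(A_1)=\{a,b,c\}$ and $V(A_1)\cap V(B_1)=\{c\}$, and asserts that $A_1$ has a $\{c\}$-rooted model of $P_3$, which is impossible.
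The other outcome of the lemma does hold for this graph, so the example refutes only the argument.
We know neither a counterexample to $\lpw(G)\le|V(H)|-2$ nor a proof that covers all apex-forests.

\end{document}
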